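\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Block-Error Thresholds for All Protograph LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pradhan, Thangaraj and Subramanian constructed deterministic protograph low-density parity-check (LDPC) codes whose block-error rate vanishes below the density evolution threshold, provided that the degree-2 subgraph of the protograph has no cycle. We remove this hypothesis. For every protograph, with degree-1 and punctured nodes allowed, we construct a deterministic sequence of lifts on which unmodified sum-product decoding has vanishing block-error rate below threshold on binary-input symmetric channels. If $B$ is the Bhattacharyya parameter of the channel and $B_*<1$ is the stability limit of the protograph, the error rate is at most $n^{-a+o(1)}$, where $a=\log B/\log B_*-1$. No lift does better than $n^{-2a-o(1)}$, even with maximum-likelihood decoding. If $B_*=1$, the decay is faster than every polynomial. The construction takes polynomial time for a fixed margin from the stability limit and a fixed target exponent. A single sequence for the whole range takes time $n^{\omega(n)}$, with $\omega$ growing arbitrarily slowly.
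\end{abstract}

\section{Introduction}
Low-density parity-check (LDPC) codes \cite{gallager} are usually designed by density evolution, which gives the noise threshold below which the fraction of wrongly decoded bits tends to zero \cite{mct}. Many practical designs are lifts of a small graph called a protograph \cite{thorpe}. A vanishing fraction of wrong bits does not imply that the block is decoded. It is therefore natural to ask which protographs have lifts whose \emph{block}-error rate vanishes at every noise level below the threshold.

Lentmaier, Truhachev, Zigangirov and Costello \cite{ltzc} proved such a result for standard ensembles with variable degrees at least 3. Jin and Richardson \cite{jr} also allowed degree-2 nodes in an accumulator chain, using a special update schedule (see the account in \cite{kri}). The closest work is that of Pradhan, Thangaraj and Subramanian \cite{pts}. For protographs of minimum variable degree 2 with a cycle-free degree-2 subgraph, they showed that message errors fall double-exponentially with iterations. A union bound then gives block-error rate $\exp(-n^{\Omega(1)})$ on deterministic lifts of logarithmic girth. Pradhan and Thangaraj \cite{pt} extended the double-exponential argument to degree-1 and generalized nodes, and noted that the AR4A protographs do not meet their condition.

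Cycles of degree-2 nodes are understood in two special settings. On the erasure channel, stopping sets give a direct analysis of standard ensembles \cite{ovz,mct}. For cycle codes, in which \emph{all} variable nodes have degree 2, thresholds were studied by Tillich and Z\'emor \cite{tz}, Z\'emor \cite{zemor}, and Pfister and Vontobel \cite{pv}. We know of no earlier block-error theorem for arbitrary protographs on general symmetric channels. The difficulty is that message errors may fall only exponentially, and very slowly near the stability limit. The decoder must then be followed for many more iterations than the girth, and its messages are no longer independent.

Our main result, Theorem~\ref{thm:main}, shows that no condition on the protograph is needed. One deterministic sequence of lifts has vanishing block-error rate below threshold, for all symmetric channel families at once, under the ordinary sum-product decoder. The structure of the protograph affects only the speed of convergence. We characterize the protographs that permit superpolynomial decay, and for all others we find the best exponent within a factor of two. Our lifts have logarithmic girth, so the bound of \cite{pts} still applies to them in the cycle-free case.

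Girth alone does not suffice for this result (Section~\ref{sec:lower}). We construct lifts in which subgraphs with any bounded number of independent cycles are as rare as in a random lift. The construction combines edge switching, in the spirit of Erd\H{o}s and Sachs \cite{es}, with pessimistic estimators \cite{raghavan}; see \cite{ls,hoory} for related constructions of large girth. To analyze the decoder, we bound its messages by sums over subtrees of the computation tree, an idea that goes back to Wiberg \cite{wiberg} and is also used in \cite{kv,ads}. Our subtrees wrap around the graph and read some channel outputs several times. The main step rearranges each subtree into layers that read each output once and whose Euler characteristics add up to one.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:de} studies density evolution and states the main theorem. Section~\ref{sec:lifts} constructs the lifts, Section~\ref{sec:decode} analyzes the decoder, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:conc} lists what remains open.

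\section{Protograph LDPC Codes}\label{sec:prelim}
\subsection{Lifted graphs}
A protograph is a finite bipartite multigraph $G=(V\cup C,E)$ with variable nodes $V$ and check nodes $C$. Each variable node is either transmitted or punctured. Let $D\ge2$ bound all degrees. An edge $e$ has ends $v(e)\in V$ and $c(e)\in C$, and $E_v(e)$ and $E_c(e)$ are the sets of \emph{other} edges at these ends.

A $T$-lift $G'$ replaces each node by $T$ copies and each edge by a perfect matching between the copies of its ends. The copies of a node or edge have that node or edge as their \emph{type}, and inherit all its attributes. The lift is the Tanner graph of a code with $n=T|V|$ bits, punctured bits included.

All walks in this paper are non-backtracking. A walk in $G$ has a unique lift from each copy of its first vertex. For a graph $H$, let $\chi(H)$ be the number of vertices minus the number of edges. The \emph{rank} of a connected graph is $1-\chi(H)$. A \emph{core} is a connected graph of minimum degree at least 2. Girth is measured in edges.

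\begin{lemma}\label{lem:rank}
Fix $c,K>0$. A connected graph with at most $K\log T$ edges and girth at least $c\log T$ has rank $O(1)$.
\end{lemma}
\begin{proof}
Put $r=\lfloor(c/5)\log T\rfloor$ and take a maximal set of vertices at mutual distance greater than $r$. It has $O(1)$ elements, since the balls of radius $\lfloor r/2\rfloor$ around them are disjoint. Breadth-first search from this set gives a spanning forest of $O(1)$ trees of depth at most $r$. For large $T$, the girth allows no further edge within a tree and at most one edge between two trees.
\end{proof}

\subsection{Sum-product decoding}
A channel always means a binary-input memoryless symmetric channel $W$ with Bhattacharyya parameter $0<B<1$. We use the sum-product decoder with the parallel schedule and no clipping. By symmetry, assume that the zero codeword is sent, and count ties as errors.

Put $Z_v=\sqrt{W(y_v|1)/W(y_v|0)}$ for a transmitted bit, and $Z_v=1$ for a punctured bit. Thus $B_v:=\Ex Z_v$ is $B$ or $1$. Let $Z_t(e)$ be the square root of the likelihood ratio sent from $v(e)$ along $e$ in iteration $t$, with $Z_0(e)=Z_{v(e)}$. A check combines likelihood ratios $r,r'$ into $(r+r')/(1+rr')\le r+r'$. Hence, on any graph,
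\begin{equation}\label{eq:bp}
Z_{t+1}(e)\le Z_{v(e)}\prod_{f\in E_v(e)}\ \sum_{e'\in E_c(f)}Z_t(e').
\end{equation}
Likewise, the decision at $v$ in iteration $t+1$ is correct if
\begin{equation}\label{eq:dec}
Z_v\prod_{f:\,v(f)=v}\ \sum_{e'\in E_c(f)}Z_t(e')<1 .
\end{equation}
Density evolution describes the decoder on a computation tree with independent channel outputs. It \emph{converges} if the error probability of the decision at every variable type tends to zero as $t\to\infty$.

For lower bounds we use the tilted law $\widetilde\Pb$, under which each output has density $Z_v/B$ relative to its true law. Under $\widetilde\Pb$, the variable $\log Z_v$ is symmetric about zero, and $Z_v^{\pm1}$ has mean at most $1/B$. For a set $X$ of transmitted bits, write $Z(X)=\prod_{v\in X}Z_v$. An event $\cA\subseteq\{1\le Z(X)\le M\}$ that depends only on these bits satisfies
\begin{equation}\label{eq:tilt}
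\Pb(\cA)\ge B^{|X|}\,\widetilde\Pb(\cA)/M .
\end{equation}
Let $\varepsilon_j$ be the least error probability for a uniform bit sent $j$ times. By \eqref{eq:tilt} and the law of large numbers, for every $0<x<B$ there is $c_x>0$ such that
\begin{equation}\label{eq:rep}
\varepsilon_j\ge c_x x^j\qquad(j\ge0).
\end{equation}

\section{Density Evolution and Stability}\label{sec:de}
\subsection{Effective degree}
Degree-1 nodes keep some messages unreliable forever. We identify these messages in rounds. An edge $e$ of $G$ becomes \emph{soft} once, for every $f\in E_v(e)$, the set $E_c(f)$ contains an edge that became soft in an earlier round. Its \emph{height} is the number of this round, which is at most $|E|$. The edges at degree-1 variable nodes have height 1.

An edge $f$ is \emph{closed} if $E_c(f)$ contains a soft edge, and \emph{open} otherwise. The \emph{effective degree} of a variable node is its number of open edges. Let $G_2$ be the subgraph formed by the open edges at variable nodes of effective degree 2. If $G$ has no degree-1 variable node, then all edges are open and $G_2$ is the usual degree-2 subgraph.

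Let $B_t(e)$ be the value of $\Ex Z_t(e)$ in density evolution.

\begin{lemma}\label{lem:soft}
If density evolution converges, then no check has two soft edges, and $B_t(e)\to0$ for every edge $e$ that is not soft.
\end{lemma}
\begin{proof}
By degradation, the Bhattacharyya parameters of the variable-to-check and check-to-variable messages on $e$ decrease to limits $b(e)$ and $b'(e)$. The standard rules for this parameter \cite{mct} give
\[
b(e)=B_{v(e)}\prod_{f\in E_v(e)}b'(f),\qquad
\max_{e'\in E_c(f)}b(e')\le b'(f)\le\sum_{e'\in E_c(f)}b(e'),
\]
and the same relations hold between consecutive iterations. Convergence implies $b(e)b'(e)=0$ for all $e$. Hence the set $I=\{e:b(e)>0\}$ has at most one edge at each check. It contains all soft edges, by induction on height.

Suppose that $I$ contains an edge that is not soft. For $e\in I$ and $f\in E_v(e)$, there is exactly one $e'\in I\cap E_c(f)$, and $b'(f)=b(e')$. If $e$ is not soft, one of these $e'$ is not soft. So there is a periodic sequence $e_i\in I$, $f_i\in E_v(e_i)$ with $e_{i+1}\in E_c(f_i)$. It satisfies $b(e_i)=\theta_i b(e_{i+1})$, where
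\[
\theta_i=B_{v(e_i)}\prod_{f\in E_v(e_i)\setminus\{f_i\}}b'(f)\le1 .
\]
Periodicity forces $\theta_i=1$ for all $i$. Then $B_0(f_i)=1$ and $B_{t+1}(f_i)\ge\theta_iB_t(f_{i-1})$, so $b(f_i)=1$. Now $f_i$ and $e_{i+1}$ are two edges of $I$ at one check, a contradiction.
\end{proof}

From now on we assume that density evolution on $G$ converges for at least one channel, since otherwise there is no threshold to attain. By Lemma~\ref{lem:soft}, soft edges are open. Also, an edge is soft exactly when all other edges at its variable node are closed. Thus every variable node has an open edge, and the soft edges are the open edges at nodes of effective degree 1.

The \emph{flip tree} of a variable node $v$ is grown as follows. Follow each closed edge $f$ at $v$ to $c(f)$, continue along the unique soft edge in $E_c(f)$, and repeat from the variable node reached. Heights decrease, so the tree is finite. Flipping its bits changes the syndrome only through the open edges of $v$. Let $k_v$ be the number of transmitted variable nodes in this tree, counted with multiplicity and including the root. Give each edge $e$ of $G_2$ the \emph{length} $\ell(e)=k_{v(e)}/2$. Lengths of walks and subgraphs are sums over their edges.

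\subsection{The stability limit}
For an edge $e$ of $G_2$, let $\bar e$ be the other edge of $G_2$ at $v(e)$. Define a matrix indexed by the edges of $G_2$ by
\[
Q(x)_{ee'}=\begin{cases}x^{k_{v(e)}},&e'\in E_c(\bar e),\\0,&\text{otherwise.}\end{cases}
\]
Let $\rho$ denote spectral radius, with value zero for an empty matrix. The \emph{stability limit} is
\[
B_*=\sup\{x\in(0,1]:\rho(Q(x))<1\}.
\]
The sum of $x^{\ell(P)}$ over the walks $P$ in $G_2$ converges exactly when $\rho(Q(x))<1$. The next proof adapts the stability argument of Richardson, Shokrollahi and Urbanke \cite{rsu}.

\begin{lemma}\label{lem:stab}
Every cycle of $G_2$ has positive length. If density evolution converges on a channel, then $B\le B_*$.
\end{lemma}
\begin{proof}
Take a channel on which density evolution converges. If $Q(x)_{ee'}\ne0$, the rules used above give $B_{t+1}(e)\ge B^{k_{v(e)}}B_t(e')$. Thus $B_t(e)>0$ for all $t$ along any closed walk of $Q$. Along a cycle of length zero we would have $B_t(e)=1$, contrary to Lemma~\ref{lem:soft}. It follows that a walk $P$ in $G_2$ has $O(\ell(P)+1)$ edges. In particular $B_*>0$, and $\rho(Q(x))$ is strictly increasing wherever it is nonzero.

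Suppose that $B_*<x<B$, so that $\rho(Q(x))>1$. Let $p_t(e)$ be the message-error probability on an edge $e$ of $G_2$. These edges are not soft, so $p_t(e)\to0$. Fix $k$ and consider the computation tree of $e$ for iteration $t+k$. Regard its bits as independent and uniform, with the syndrome known to the receiver.

Each sequence $e=e_0,e_1,\dots,e_k$ with $Q(x)_{e_ie_{i+1}}\ne0$ ends at a subtree that is a symmetric channel for $v(e_k)$, with error probability $p_t(e_k)$. Such a channel is a degraded version of the erasure channel with erasure probability $2p_t(e_k)$ \cite{rsu}. Replace all these subtrees by erasure channels, which can only help. Suppose that exactly one of them erases. Then flipping its bit together with the flip trees of $v(e_0),\dots,v(e_{k-1})$ preserves the syndrome and the unerased values. Even if told the word up to this flip, the receiver errs with probability at least $\varepsilon_j$, where $j=\sum_{i<k}k_{v(e_i)}$.

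These events are disjoint, and each has probability $(2-o(1))p_t(e_k)$. By \eqref{eq:rep}, $\mathbf p_{t+k}\ge c_xQ(x)^k\mathbf p_t$ for all large $t$. Restrict this inequality to an irreducible block of $Q(x)$ with spectral radius $\rho>1$. On this block $\mathbf p_t>0$. Choose $k$ with $c_x\rho^k\ge2$. Multiplying by the left Perron vector of the block contradicts $\mathbf p_t\to0$.
\end{proof}

\subsection{Block-error threshold}
For $B<B_*$, put
\[
a(B)=\frac{\log B}{\log B_*}-1\quad\text{if }B_*<1,\qquad a(B)=\infty\quad\text{if }B_*=1 .
\]
A sequence of lifts \emph{achieves exponent $\gamma$} on a channel if there is a constant $A$ such that, with probability $1-O(n^{-\gamma})$, all $n$ sum-product decisions are correct in every iteration $t\ge A\log n$. Implied constants may depend on the channel.

\begin{theorem}\label{thm:main}
Let $G$ be any protograph on which density evolution converges for some channel.
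\begin{enumerate}
\item Fix $B_0<B_*$ and $0<\gamma<a(B_0)$. A deterministic polynomial-time algorithm constructs a $T$-lift for every large $T$. These lifts achieve exponent $\gamma$ on every channel with $B\le B_0$ on which density evolution converges.
\item Let $\omega(T)\to\infty$ be computable in time polynomial in $T$. A deterministic algorithm running in time $T^{\omega(T)}$ constructs a $T$-lift for every large $T$. These lifts achieve every exponent $\gamma<a(B)$ on every channel with $B<B_*$ on which density evolution converges.
\item If $B<B_*<1$, then every sequence of lifts has block-error probability at least $n^{-2a(B)-o(1)}$ under every decoder, for a uniformly chosen codeword.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let a family of channels be ordered by degradation, with strictly increasing Bhattacharyya parameter $B(\sigma)$ and density evolution threshold $\sigma_{\rm th}$ on $G$. The lifts in part 2 have vanishing block-error probability for every $\sigma<\sigma_{\rm th}$. If $B(\sigma_{\rm th})<B_*$, one polynomial-time sequence has this property.
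\end{corollary}
\begin{proof}
For $\sigma<\sigma'<\sigma_{\rm th}$, Lemma~\ref{lem:stab} gives $B(\sigma)<B(\sigma')\le B_*$, so part 2 applies. For the last claim, use part 1 with $B_0=B(\sigma_{\rm th})$.
\end{proof}

The number of walks in a connected graph grows exponentially exactly when its rank is at least 2. So $B_*=1$, and superpolynomial decay is possible, if and only if every component of $G_2$ has at most one cycle.

\begin{example}
For a repeat-accumulate protograph with repetition degrees at least 3, the graph $G_2$ is one cycle and $B_*=1$. For the base matrix $\left[\begin{smallmatrix}1&1&1&2\\1&1&1&1\end{smallmatrix}\right]$, three degree-2 nodes join the same two checks. Here $B_*=1/2$ and $a(B)=\log_2(1/B)-1$. Neither protograph meets the hypothesis of \cite{pts}.
\end{example}

\subsection{Weights of walks}
Fix $0<\beta<B_*$ with $\sqrt\beta$ rational. Extend $\ell$ by giving all edges outside $G_2$ a large integer length $L$. As $L\to\infty$, the non-backtracking matrix of $G$ with edge weights $\beta^{\ell(e)}$ tends to a matrix whose nonzero spectrum is that of the corresponding matrix for $G_2$. The latter has spectral radius less than 1. So we can fix $L=L(\beta)$ such that
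\begin{equation}\label{eq:walks}
\sum_{\text{walks }P\text{ in }G\text{ with }j\text{ edges}}\beta^{\ell(P)}=O(\theta^j)\quad\text{for some }\theta<1 .
\end{equation}
The same bound holds for the walks from any one vertex of a lift. The \emph{weight} of a subgraph $H$ is $\beta^{\ell(H)}$.

Now fix $B_0<B_1<\beta$. Put $\xi_v=B_0$ for transmitted nodes and $\xi_v=1$ for punctured nodes. For a function $h$ on $E$, write $\bar h(f)=\sum_{e'\in E_c(f)}h(e')$. A \emph{visit} of a walk is a passage through a variable node in its interior. The \emph{side edges} of the visit are the edges at that node other than the two used.

\begin{lemma}\label{lem:h}
There are $\lambda>1$, $0<\delta<1$ and $h:E\to(0,\infty)$ such that, for every edge $e$ and every walk $P$,
\begin{gather}
\delta+\lambda\xi_{v(e)}\prod_{f\in E_v(e)}\bar h(f)\le h(e),\label{eq:h}\\
q(P):=\prod_{\text{visits }v}\Big(\lambda\xi_v\prod_{\text{side edges }f}\bar h(f)\Big)=O\big(B_1^{\ell(P)}\big).\label{eq:q}
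\end{gather}
\end{lemma}
\begin{proof}
Call a visit \emph{free} if all its side edges are closed. We claim that a walk with only free visits either has $O(1)$ edges or lies in $G_2$, apart from its first and last edges.

If an edge is open and not soft, then all edges at its check are open and not soft, and their variable nodes have effective degree at least 2. So if one visit has effective degree 2, all do, and the second alternative holds. Otherwise each visit enters or leaves by its soft edge. A visit leaving by a soft edge cannot be followed by one entering by a soft edge, by Lemma~\ref{lem:soft}. Along a run of visits of the same kind, heights are strictly monotone. Thus there are at most $2|E|$ visits, proving the claim.

Put $h_0(e)=B_0^{k_{v(e)}}$ for soft $e$, and $h_0(e)=0$ otherwise. This is a fixed point of $\Phi(h)(e)=\xi_{v(e)}\prod_{f\in E_v(e)}\bar h(f)$. At $h=h_0$ and $\lambda=1$, a visit that is not free contributes a factor 0 to $q(P)$, and a visit within $G_2$ contributes $B_0^{k_v}$. Let $J$ be the Jacobian of $\Phi$ at $h_0$. The entries of $J^k$ are sums of these values $q(P)$ over walks with $k$ visits. The claim and $B_0<B_*$ give $\rho(J)<1$.

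Set $h=h_0+\epsilon\sum_{k\ge0}J^k\mathbf 1$. Then $\Phi(h)=h-\epsilon\mathbf 1+O(\epsilon^2)$. So \eqref{eq:h} holds for small $\epsilon>0$, with $\lambda=1+\epsilon^2$ and $\delta=\epsilon/2$.

To prove \eqref{eq:q}, cut $P$ at the visits that are not free. Each such visit contributes $O(\epsilon)$. A visit within $G_2$ contributes $(1+O(\epsilon))B_0^{k_v}$, and a walk $P'$ in $G_2$ has $O(\ell(P')+1)$ visits. By the claim, each piece $P'$ therefore satisfies $q(P')\le MB_1^{\ell(P')}$, with $M$ independent of small $\epsilon$. Take $\epsilon$ so small that each cut contributes at most $1/M$.
\end{proof}

\section{Construction of Sparse Lifts}\label{sec:lifts}
A sequence of $T$-lifts is \emph{$(\beta,K)$-sparse} if its girth is $\Omega(\log T)$ and, uniformly in the vertex $u$ and in $m\ge1$,
\begin{equation}\label{eq:sparse}
\sum_{H\ni u}\beta^{\ell(H)}\le T^{-m+o(1)} .
\end{equation}
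The sum is over the cores $H$ of rank $m$ in the lift that have at most $K\log T$ edges. By Lemma~\ref{lem:rank}, only $m=O(1)$ occurs. Allowing a few leaves costs little.

\begin{lemma}\label{lem:leaves}
Fix $j$ and $K$, and consider subgraphs with at most $K\log T$ edges, taken from a given set of edges of a lift. Suppose that the cores of rank $m\ge1$ through any one vertex have total weight at most $N$. Then the connected subgraphs of rank $m$ with at most $j$ leaves, through any one vertex, have total weight at most $N(\log T)^{O(1)}$. For $m=0$, the conclusion holds with $N=1$.
\end{lemma}
\begin{proof}
Start at the given vertex. If $m\ge1$, choose a possibly empty path and then a core through its end. Next attach at most $j$ paths, one at a time, each at one of the $O(\log T)$ vertices already present. Every subgraph in question arises in this way. Each sum over a path is $O(1)$ by \eqref{eq:walks}.
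\end{proof}

\begin{theorem}\label{thm:lift}
Fix $K$ and finitely many values of $\beta$, each with its length function. A deterministic polynomial-time algorithm constructs, for every large $T$, a $T$-lift such that the resulting sequence is $(\beta,K)$-sparse for each of these values.
\end{theorem}
\begin{proof}
We first treat one value of $\beta$.

\emph{Switching.} Put $g=\lfloor\frac12\log_DT\rfloor$. Two edges are \emph{far} if the distance between them is at least $g$. Each edge is far from all but $O(\sqrt T)$ edges. A \emph{switch} replaces far edges $f=vc$ and $f'=v'c'$ of the same type by $vc'$ and $v'c$. The result is again a lift.

Consider a cycle created by a switch. It may contain an old path from an end of $f$ to an end of $f'$, and then it has more than $g$ edges. Otherwise it consists of both new edges, an old $v$--$c$ path and an old $v'$--$c'$ path, and it has as many edges as two old cycles together. So switches preserve girth at least $g$. While the girth is smaller, switching an edge of a shortest cycle destroys that cycle and creates only longer ones. There are polynomially many cycles with fewer than $g$ edges, so from any lift we reach girth at least $g$ in polynomial time. Let $m_0=O(1)$ be the rank bound of Lemma~\ref{lem:rank} for this girth.

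\emph{A random step.} Declare all edges \emph{stale}. We make them \emph{fresh}, one type at a time. Suppose that $r$ stale edges of the current type remain. Choose one of them, $f=vc$, uniformly. Choose $f'=v'c'$ uniformly among the edges of this type that are far from $f$ and are stale if $r>T/2$, or fresh if $r\le T/2$. There are at least $T/3$ choices. Switch, declare $vc'$ fresh, and give $v'c$ the status of $f'$. This reduces $r$ by one.

Let $N_m(u)$ be the sum in \eqref{eq:sparse}, restricted to cores with only fresh edges. Let $\Lambda$ be a sufficiently large fixed power of $\log T$, and put
\[
\Gamma_0=1,\qquad \Gamma_m=\Lambda^2\Gamma_{m-1}^3,\qquad b_m=\Lambda\Gamma_{m-1}^3T^{-m}.
\]
We maintain the invariant
\begin{equation}\label{eq:inv}
N_m(u)\le\Gamma_mT^{-m}=\Lambda b_m\qquad(1\le m\le m_0).
\end{equation}
Let $I_m$ be the total weight of the fresh cores of rank $m$, with at most $K\log T$ edges, that the step creates. Let $I_m(u)$ be the weight of those containing $u$. We claim that \eqref{eq:inv} implies
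\begin{equation}\label{eq:inc}
\Ex I_m\le b_m,\qquad \Ex I_m(u)\le b_m/r .
\end{equation}

Take a created core $H$. If it has one new edge, delete that edge. If it has both, delete both and restore $f'$, which was fresh in this case. The result $H^-$ was a fresh subgraph before the step. It has the same vertices as $H$, one edge fewer, and at least the same weight. It contains an end of $f$ and an end of $f'$. So each $H^-$ arises from only $O(\log^2T)$ triples $(f,f',H)$.

The graph $H^-$ has $j\le3$ components, whose ranks satisfy $\sum_i m_i=m+j-2$. Exactly two vertices have lost degree, by one each. Thus $H^-$ has no isolated vertex and at most two leaves. If $j=1$, or if no component is a tree, then all $m_i\le m-1$. In the remaining case, a tree component must be a path joining the two vertices that lost degree. If only one edge had been deleted, $H^-$ would then be connected. So the path joins $v$ to $c$ and avoids $f$, and it has at least $g-1$ edges. There is one other component, of rank $m$.

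By \eqref{eq:walks}, such long paths through a given vertex have total weight $T^{-\Omega(1)}$. Apply Lemma~\ref{lem:leaves} to all other components, with a factor $O(T)$ for each component whose location is not given. Since $j-1-\sum_im_i=1-m$, the possible graphs $H^-$ through a given vertex have total weight at most
\[
(\log T)^{O(1)}\,T^{1-m}\big(\Gamma_{m-1}^3+T^{-\Omega(1)}\Gamma_m\big).
\]
The leading power of $\log T$ does not depend on $\Lambda$, and the second term in parentheses is $o(1)$. Each pair $(f,f')$ has probability at most $3/(rT)$, which gives the second bound in \eqref{eq:inc}. For the first, condition on $f$. Then $H^-$ contains $v$ or $c$, and each $f'$ has probability at most $3/T$.

\emph{A deterministic step.} Use the potential
\[
\Psi=\sum_{m=1}^{m_0}\sum_u\exp\Big(\frac{N_m(u)}{2m_0b_m}\Big).
\]
By Markov's inequality, $I_m\le2m_0b_m$ holds for all $m$ with probability at least $1/2$. Condition on this event. Each exponent then increases by at most a quantity in $[0,1]$ whose mean is at most $1/r$. Since $e^y\le1+2y$ on $[0,1]$, some switch multiplies $\Psi$ by at most $1+2/r$.

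At each step, choose a switch that minimizes the new value of $\Psi$ to within a factor $1+1/T$. Initially $\Psi=O(T)$, and $\prod_{r=1}^T(1+2/r)(1+1/T)=O(T^2)$. Thus $\Psi=O(T^{2|E|+1})$ after each step. This gives $N_m(u)=O(b_m\log T)$, which maintains \eqref{eq:inv}. At the end all edges are fresh, and \eqref{eq:sparse} follows.

A graph of bounded degree on $O(T)$ vertices has polynomially many connected subgraphs with at most $K\log T$ edges, and they can be listed in polynomial time. So each step takes polynomial time. For $i$ values of $\beta$, replace $2m_0$ by $2im_0$ and add the potentials.
\end{proof}

\section{Decoding Beyond the Girth}\label{sec:decode}
Fix $B_0<B_*$ and $0<\gamma<a(B_0)$. Choose $B_0<B_1<\beta<B_*$ such that
\[
\alpha:=\frac{\log B_1}{\log\beta}>1+\gamma .
\]
Take $\lambda,\delta,h$ from Lemma~\ref{lem:h}. Put $s=\lceil2(\alpha+2)\log_\lambda T\rceil$, and fix $K$ with $K\log T\ge2D^2s$ for large $T$. None of these choices depends on the channel.

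Consider a $(\beta,K)$-sparse sequence of lifts $G'$, and a channel with $B\le B_0$ on which density evolution converges. For an edge $e$ of $G'$, put
\[
Y(e)=\sum_{t=t_0-|E|}^{t_0}Z_t(e)\quad\text{if $e$ is not soft},\qquad Y(e)=0\quad\text{if $e$ is soft}.
\]
By Lemma~\ref{lem:soft} and the girth, we can fix $t_0>|E|$ so that $\Ex Y(e)\le\delta/2$ for all large $T$. Implied constants in this section may depend on $t_0$.

\subsection{Expansion trees}
An \emph{$e$-tree} is a finite object defined recursively. It is either the single \emph{terminal} $e$, or it \emph{expands} $v(e)$ by choosing, for each $f\in E_v(e)$, an edge $e'\in E_c(f)$ and an $e'$-tree. Let $|\tau|$ be the number of expanded nodes of $\tau$, and put
\[
w_0(\tau)=\prod_{\text{expanded }v}Z_v\prod_{\text{terminals }e'}Y(e'),\qquad
w(\tau)=\prod_{\text{expanded }v}\lambda Z_v\prod_{\text{terminals }e'}\big(Y(e')+\delta/2\big).
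\]
Repeated occurrences of a node or edge of $G'$ are counted separately. The \emph{nominal weight} of $\tau$ is obtained from $w(\tau)$ by replacing $Z_v$ by $\xi_v$ and each terminal factor by $\delta$. By \eqref{eq:h} and induction on depth,
\begin{equation}\label{eq:nominal}
\text{the nominal weights of all $e$-trees sum to at most }h(e).
\end{equation}
The nominal weight bounds $\Ex w(\tau)$ if the factors depend on disjoint sets of bits. In general they do not, and $\Ex w(\tau)$ may be infinite. The next lemma overcomes this.

\subsection{Trees of logarithmic size}
\begin{lemma}\label{lem:small}
With probability $1-O(T^{-\gamma})$,
\begin{equation}\label{eq:small}
\sum_e\ \sum_{e\text{-trees }\tau:\ |\tau|\le Ds}w(\tau)\le T^{\alpha+1}.
\end{equation}
\end{lemma}
\begin{proof}
We decompose each tree in a way that does not depend on the noise.

\emph{Step 1: the image.} Draw $\tau$ inside the computation tree of $e$. For each terminal $e'$, include the whole computation tree of $Z_{t_0}(e')$, which we call a \emph{bush}. The resulting tree $\hat\tau$ has $O(\log T)$ vertices, and its natural map $\phi$ to $G'$ is locally injective.

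From the image of $\phi$, repeatedly delete leaves other than $v(e)$, and call the remainder $H$. The image consists of $H$ and disjoint trees hanging from its vertices. A walk in the image that leaves $H$ cannot return. So $\tau^\circ=\phi^{-1}(H)$ is a subtree containing the root. The \emph{branch} at $u\in\tau^\circ$ consists of $u$ and the components of $\hat\tau-\tau^\circ$ attached to $u$. It maps into the tree hanging at $\phi(u)$, and a locally injective map between trees is injective. Hence each branch is embedded in $G'$, and branches over different vertices of $H$ have disjoint images.

By Lemma~\ref{lem:rank}, $H$ has bounded rank. It has at most one leaf, so it has $O(1)$ vertices of degree other than 2. Preimages of one vertex are at mutual distance $\Omega(\log T)$ in $\hat\tau$, so there are $O(1)$ of them. A vertex of degree at least 3 in $\tau^\circ$ lies over such a vertex in $H$. Therefore $\tau^\circ$ also has $O(1)$ vertices of degree other than 2. A bush that meets $\tau^\circ$ contains a vertex of degree at most 1 in $\tau^\circ$, so only $O(1)$ bushes do. In particular, $\tau^\circ$ and $H$ have at most $D^2s+O(1)\le K\log T$ edges.

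\emph{Step 2: layers.} Mark $v(e)$ and all vertices of degree other than 2 in $H$. Also mark the images of the vertices of $\tau^\circ$ that lie in a bush or have degree other than 2 in $\tau^\circ$. The $O(1)$ marks cut $H$ into $O(1)$ \emph{arcs}, which are paths with marked, possibly equal, ends and unmarked interior. Call the preimages of the marks \emph{junctions}. They cut $\tau^\circ$ into \emph{segments}, each of which traverses one arc.

Number the junctions over each mark, and the segments over each arc. Let the layer $H_j$ consist of the marks with at least $j$ junctions and the arcs with at least $j$ segments. By local injectivity, an arc has at most as many segments as either of its ends has junctions. So $H_j$ is a subgraph of $H$. Since $\tau^\circ$ is a tree,
\begin{equation}\label{eq:euler}
\sum_j\chi(H_j)=\#\{\text{junctions}\}-\#\{\text{segments}\}=1 .
\end{equation}

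Decorate each vertex of $H_j$ with the branch at the corresponding vertex of $\tau^\circ$, namely the $j$-th junction over it or its preimage in the $j$-th segment. A decoration records which nodes are expanded and which belong to bushes. Every branch is used exactly once. The components of all layers, with their marks and decorations, form a list $F_1,\dots,F_p$ with $p=O(1)$. Only $O(1)$ trees $\tau$ give the same list. Indeed, $\tau$ is recovered by specifying the junction to which each end of each segment is attached, the root junction, and the edge $e$ at the root.

\emph{Step 3: weights.} Consider a bush that meets $\tau^\circ$. Iterating \eqref{eq:bp} down to time zero bounds its terminal factor by $O(1)\prod_v(1+Z_v)$, where the product is over the variable nodes of the bush. Make this replacement for the $O(1)$ such bushes. Every random factor now belongs to a single branch. Let $w(F)$ be the product of the factors in the branches of a decorated component $F$. Then
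\begin{equation}\label{eq:factor}
w(\tau)\le O(1)\prod_{i=1}^pw(F_i).
\end{equation}
By Step 1, the factors within one $F$ depend on disjoint sets of bits, so they are independent.

Let $S_m$ be the sum of $w(F)$ over all distinct decorated components of rank $m$ that can arise. To bound $\Ex S_m$, fix the underlying subgraph $F$ and one of the $T^{o(1)}$ choices of marks. Take expectations factor by factor, and then sum over the branch at each vertex separately.
\begin{itemize}
\item At an unmarked check node, the branch is trivial.
\item An unmarked variable node $v$ is expanded, and carries one $e'$-tree, with $e'\in E_c(f)$, for each side edge $f$. By \eqref{eq:nominal}, the sum is at most $\lambda\xi_v\prod_f\bar h(f)$.
\item At a mark, the branch is a bounded part of a bush, or a single node carrying at most $D$ expansion trees. The sum is $O(1)$.
\end{itemize}
Applying \eqref{eq:q} to each arc gives
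\[
\Ex S_m\le T^{o(1)}\sum_FB_1^{\ell(F)}=T^{o(1)}\sum_F\big(\beta^{\ell(F)}\big)^\alpha .
\]
Here $F$ ranges over connected subgraphs of rank $m$ with $O(1)$ leaves and at most $K\log T$ edges. By \eqref{eq:sparse} and Lemma~\ref{lem:leaves}, each weight $\beta^{\ell(F)}$ is at most $T^{-m+o(1)}$, and their sum is at most $T^{1-m+o(1)}$. Hence
\[
\Ex S_m\le T^{1-\alpha m+o(1)} .
\]

\emph{Step 4: multiplying the layers.} Only $O(1)$ ranks occur. By Markov's inequality, $S_m\le T^{\alpha(1-m)}$ holds for all of them, except with probability $T^{1-\alpha+o(1)}=O(T^{-\gamma})$. By \eqref{eq:euler}, the ranks $m_i$ of the components $F_i$ satisfy $\sum_i(1-m_i)=1$. There are $O(1)$ such sequences of ranks. So \eqref{eq:factor} bounds the left side of \eqref{eq:small} by
\[
O(1)\sum_{(m_1,\dots,m_p)}\ \prod_{i=1}^pS_{m_i}=O(T^\alpha).\qedhere
\]
\end{proof}

\subsection{Trees of arbitrary size}
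\begin{lemma}\label{lem:all}
If \eqref{eq:small} holds and $T$ is large, then every edge $e$ satisfies
\[
\sum_{\text{all }e\text{-trees }\tau}\lambda^{|\tau|/2}w_0(\tau)\le T^{\alpha+1}.
\]
\end{lemma}
\begin{proof}
Given a tree, repeatedly cut off a minimal descendant subtree with at least $s$ expanded nodes, leaving a terminal in its place. Each piece removed has between $s$ and $Ds$ expanded nodes, and the final piece has fewer than $s$. Call a tree \emph{tiled} if it is a piece with between $s$ and $Ds$ expanded nodes in which some terminals, possibly none, are replaced by tiled trees.

Let $R_k(e)$ be the sum of $\lambda^{|\tau|/2}w_0(\tau)$ over the tiled $e$-trees with at most $k$ levels of pieces, with $R_0=0$. Suppose that $R_k\le\delta/2$ on all edges. Each terminal $e'$ of the top piece is either kept or replaced, and so contributes at most $Y(e')+\delta/2$. Therefore
\[
R_{k+1}(e)\le\sum_{s\le|\tau|\le Ds}\lambda^{-|\tau|/2}w(\tau)\le\lambda^{-s/2}T^{\alpha+1}\le1/T\le\delta/2 .
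\]
Thus all tiled $e$-trees together contribute at most $\delta/2$. Every tree is obtained from its final piece by replacing some terminals by tiled trees. The full sum is therefore at most $\sum_{|\tau|<s}w(\tau)\le T^{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1 and 2]
Let $t\ge t_0$. Expand $Z_t(e)$ by \eqref{eq:bp} down to time $t_0$, and then continue expanding only soft edges. A soft child of a soft edge has smaller height, so this stops by time $t_0-|E|$. It bounds $Z_t(e)$ by a sum of $w_0(\tau)$ over distinct $e$-trees in which every terminal has at least $t-t_0$ expanded ancestors. If $e$ is not soft, every $e$-tree has a terminal, so these trees satisfy $|\tau|\ge t-t_0$. On the event \eqref{eq:small}, Lemma~\ref{lem:all} gives
\[
Z_t(e)\le T^{\alpha+1}\ \text{ for all }e,\qquad
Z_t(e)\le\lambda^{-(t-t_0)/2}\,T^{\alpha+1}\ \text{ if $e$ is not soft}.
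\]
Also $\max_vZ_v\le T^{1+\gamma}$, except with probability $O(T^{-\gamma})$. Every variable node has an open edge $f$, and $E_c(f)$ contains no soft edge. So the left side of \eqref{eq:dec} is at most
\[
T^{1+\gamma}\big(DT^{\alpha+1}\big)^D\lambda^{-(t-t_0)/2}.
\]
This is less than 1 for all $t\ge A\log n$, with a suitable constant $A$. Together with Theorem~\ref{thm:lift}, this proves part 1.

For part 2, compute a sequence $\beta_i\uparrow B_*$ and the lengths $L(\beta_i)$. This requires only comparing spectral radii of rational matrices with 1. Let algorithm $i$ run Theorem~\ref{thm:lift} for $\beta_1,\dots,\beta_i$ and $K=i$. It then tests that the girth is at least $g$ and that \eqref{eq:sparse} holds with $1/i$ in place of $o(1)$. Run algorithms $1,2,\dots$ in turn within total time $T^{\omega(T)}$, and output the last lift that passed its test. Each fixed algorithm is reached, finishes and passes for large $T$. So the output is $(\beta_i,K)$-sparse for every fixed $i$ and $K$. Given a channel and $\gamma<a(B)$, apply the analysis above with $B_0=B$, with $B_1$ close to $B$, and with $\beta=\beta_i$ for large $i$.
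\end{proof}

\section{A Lower Bound for Every Lift}\label{sec:lower}
\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Write $a=a(B)$, and let $G_2'$ be the lift of $G_2$ inside an arbitrary $T$-lift. Sums over cycles below are over cycles of $G_2'$ of length at most $2k$, where $k$ is chosen next.

\emph{Counting cycles.} Let $\nu_j$ count the walks in $G_2$ of length at most $j$. Splitting a walk gives $\nu_{i+j}=O(\nu_i\nu_j)$. So $\nu_j^{1/j}$ has a limit, which is $1/B_*$ by the definition of $B_*$. Let $k$ be least with $\nu_k\ge((|V|+|C|)^2+1)T$. Then $B_*^{-k}=T^{1+o(1)}$.

The graph $G_2'$ has $T\nu_k$ walks of length at most $k$. Hence at least $T^2$ pairs of distinct such walks have the same first vertex and the same last vertex. Each pair contains a cycle $\cC$ that is a subwalk of one of them or is formed by a subwalk of each. The pair is determined by $\cC$, by $O(1)$ positions on it, and by at most four further walks from known vertices, of total length at most $2k-\ell(\cC)$. So $\cC$ accounts for at most $T^{2+o(1)}B_*^{\ell(\cC)}$ pairs. It follows that $\sum_\cC B_*^{\ell(\cC)}\ge T^{-o(1)}$, and
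\begin{equation}\label{eq:cycles}
\sum_\cC B^{\ell(\cC)}\ge(B/B_*)^{2k}T^{-o(1)}=T^{-2a-o(1)} .
\end{equation}

\emph{Codewords.} Add, modulo 2, the flip trees of the variable nodes on $\cC$. The result is a codeword. It is nonzero, since all nodes of a flip tree other than its root have effective degree 1. Let $X_\cC$ be the set of its transmitted ones, so that $|X_\cC|\le\ell(\cC)$. If $Z(X_\cC)\ge1$ for some $\cC$, maximum-likelihood decoding with random tie-breaking errs with conditional probability at least $1/2$.

If some cycle has length at most $\eta\log T$, for a small enough constant $\eta>0$, then \eqref{eq:rep} already gives error probability at least $T^{-a}$. We may therefore assume that $G_2'$ has girth $\Omega(\log T)$.

\emph{Overlaps.} Fix $\cC$, and let $U$ be the set of variable nodes of $G_2'$ whose flip trees meet $X_\cC$. Then $|U|=O(\log T)$. Cut any cycle $\cC'$ that meets $U$ into $O(1)$ paths, each with fewer edges than half the girth. In each path that meets $U$, take the subpath from its first to its last vertex in $U$. These subpaths are determined by their ends, so there are $(\log T)^{O(1)}$ possibilities for all of them together.

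The subpaths determine $\cC'\cap U$, and hence $X_\cC\cap X_{\cC'}$. Their total length is at least $|X_\cC\cap X_{\cC'}|-O(1)$. The rest of $\cC'$ consists of $O(1)$ walks from known vertices, and sums of $B^{\ell(P)}$ over such walks are bounded. Consequently, only $(\log T)^{O(1)}$ sets $X_\cC\cap X_{\cC'}$ occur, and
\begin{equation}\label{eq:overlap}
\sum_{\cC':\,X_\cC\cap X_{\cC'}\ne\emptyset}B^{\ell(\cC')-|X_\cC\cap X_{\cC'}|}\le T^{o(1)} .
\end{equation}

\emph{Second moment.} Fix $\epsilon>0$. Let $\cA_\cC$ be the event that $Z(X_\cC)\ge1$ and that $Z(X_\cC\cap X_{\cC'})\le T^\epsilon$ for all $\cC'$, including $\cC$. Under $\widetilde\Pb$, the first condition has probability at least $1/2$. Each of the $(\log T)^{O(1)}$ other conditions fails with probability $T^{-\Omega(1)}$, by the Chernoff bound. So \eqref{eq:tilt} gives $\Pb(\cA_\cC)\ge B^{|X_\cC|}T^{-\epsilon}/3$.

On $\cA_\cC\cap\cA_{\cC'}$ we have $Z(X_{\cC'}\setminus X_\cC)\ge T^{-\epsilon}$. By independence and Markov's inequality,
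\[
\Pb(\cA_\cC\cap\cA_{\cC'})\le\Pb(\cA_\cC)\,T^\epsilon B^{|X_{\cC'}\setminus X_\cC|}.
\]
The two events are independent if $X_\cC$ and $X_{\cC'}$ are disjoint. Put $S=\sum_\cC B^{\ell(\cC)-|X_\cC|}\mathbf 1_{\cA_\cC}$. By \eqref{eq:cycles} and \eqref{eq:overlap},
\[
\Ex S\ge T^{-2a-\epsilon-o(1)},\qquad \Ex S^2\le(\Ex S)^2+T^{\epsilon+o(1)}\Ex S .
\]
Thus $\Pb(S>0)\ge(\Ex S)^2/\Ex S^2\ge T^{-2a-2\epsilon-o(1)}$. Since $\epsilon$ is arbitrary, the result follows.
\end{proof}

The lower bound shows why girth alone cannot prove the theorem. Let $B<B_*<1$, and take $T^j$ disjoint copies of a large-girth $T$-lift, with an integer $j>2a(B)$. This is a lift of girth $\Omega(\log n)$ whose block-error probability tends to one.

The factor of two between our exponents is tied to the classical girth problem. Let $G$ have two checks joined by $d\ge3$ degree-2 variable nodes. Its lifts are the cycle codes of $d$-regular bipartite graphs, and $B_*=1/(d-1)$. On the erasure channel, a cycle with $j$ edges in such a graph forces block-error probability at least $B^j/2$. So exponent $\kappa a(B)$ for all small $B$ requires girth at least $(\kappa-o(1))\log_{d-1}n$. The value $\kappa=1$ corresponds to the Erd\H{o}s--Sachs construction, and $\kappa=2$ to the Moore bound.

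\section{Conclusion}\label{sec:conc}
Every protograph has deterministic lifts on which sum-product decoding has vanishing block-error probability below the density evolution threshold. Superpolynomial decay is possible exactly when each component of the effective degree-2 subgraph has at most one cycle. Otherwise the best exponent lies between $a(B)$ and $2a(B)$.

Three questions remain. We have not closed the factor of two. We have not found the exact order of decay when $B_*=1$. Finally, when the threshold coincides with the stability limit, our single sequence for the whole range takes slightly superpolynomial time to construct, and we do not know whether polynomial time suffices.

\end{document}
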